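# A short proof of the regularity of optimal sets for the second Dirichlet eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Mazzoleni, Trey and Velichkov on the minimizers of $\lambda_2(\Omega)+\Lambda|\Omega|$ in a box. The cost is the maximum of two functionals. We find one vector field that raises the first and lowers the second. Deforming an arbitrary competitor along this field equalizes the two at a second-order cost. A suitably weighted eigenfunction is therefore an almost-minimizer of $\int|\nabla w|^2+|\{w\ne0\}|$, and the general theory of the Bernoulli problem applies.

## 1. Introduction

Let $d\ge2$ and $\Lambda>0$. Let $D\subset\mathbb R^d$ be a bounded open set of class $C^{1,\beta}$, not necessarily connected. Let $d^*\in\{5,6,7\}$ be the least dimension in which the one-phase Bernoulli problem has a singular minimizing cone. (The preprint [O] announces that $d^*=7$. We do not use this.)

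**Theorem 1** ([MTV, Theorems 1.1 and 1.4]). *Let $\Omega$ minimize $\lambda_2(\Omega)+\Lambda|\Omega|$ among the open subsets of $D$, or among the quasi-open ones. Then there are disjoint open sets $\Omega_1,\Omega_2\subset D$ such that*
$$\operatorname{cap}\big((\Omega_1\cup\Omega_2)\setminus\Omega\big)=0,\qquad |\Omega\setminus(\Omega_1\cup\Omega_2)|=0,\qquad \lambda_2(\Omega_1\cup\Omega_2)=\lambda_2(\Omega).\tag{1}$$
*Each $\partial\Omega_i$ is the disjoint union of sets $\mathrm{Reg}_i$ and $\mathrm{Sing}_i$ with the following properties.*

1. *$\mathrm{Reg}_i$ is relatively open and is locally a $C^{1,\alpha}$ graph, for some $\alpha>0$. It contains $\partial\Omega_1\cap\partial\Omega_2$ and $\partial\Omega_i\cap\partial D$.*
2. *$\mathrm{Sing}_i$ is closed and consists of one-phase points in $D$. It is empty if $d<d^*$, finite if $d=d^*$, and of Hausdorff dimension at most $d-d^*$ if $d>d^*$.*

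**On the inclusion $\Omega_i\subset\Omega$.** In [MTV, Theorem 1.1] this inclusion must be read up to zero capacity, as in (1) and in their Theorem 1.4. Indeed, in a large planar box, two equal discs with one centre removed form a minimizer. With literal inclusion, an arc through that centre would be missing from $\Omega_1\cup\Omega_2$, and this would raise $\lambda_2$. Such removable sets are the only obstruction: if $\Omega$ is open and $\operatorname{cap}(B_r(x)\setminus\Omega)>0$ for all $x\in\partial\Omega$ and $r>0$, then (1) gives literal inclusion.

### Previous work and what is new

For $\lambda_1$, regularity is due to Briançon and Lamboley [BL] and, up to $\partial D$, to Russ, Trey and Velichkov [RTV]. For $\lambda_2$, Bucur and Velichkov [BV] proved that open minimizers exist. Kriventsov and Lin [KL] proved partial regularity for higher eigenvalues. The only proof of Theorem 1 that I know is that of [MTV], which reduces it to general regularity theorems for the Bernoulli problem.

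The contribution here is a much shorter reduction. Put
$$J(z,B)=\int_B|\nabla z|^2+|\{z\neq0\}\cap B|,$$
and let $u_i\geq0$ be the $L^2$-normalized first eigenfunction of $\Omega_i$ constructed in §2. The following statement is, to my knowledge, new.

**Theorem 2.** *Unless $\Omega_1$ and $\Omega_2$ are both unions of components of $D$, there are $a_1,a_2,C,r_0>0$, with $a_1+a_2=1$, such that*
$$w=\sqrt{a_1/\Lambda}\;u_1-\sqrt{a_2/\Lambda}\;u_2$$
*satisfies, for every ball $B\subset D$ of radius $r\le r_0$ and every $z\in w+H^1_0(B)$,*
$$J(w,B)\le J(z,B)+C\big(r+J(w,B)\big)J(w,B).\tag{2}$$

We prove this before knowing even that $u_i$ is continuous. In [MTV] the multipliers $a_i$ come only with a stationarity identity, so each further property needs its own argument.

| Step | In [MTV] | Here |
|---|---|---|
| No two-phase points on $\partial D$ | Three-phase monotonicity formula | An elementary blow-up (Lemma 4) |
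| Existence of $a_1,a_2$ | Penalized $\ell^p$ approximation of the maximum | Linear algebra |
| $a_i>0$ | Weiss formula and blow-up analysis | The same Lemma 4 |
| Lipschitz bound | [BMPV], [BL], the Caffarelli–Jerison–Kenig formula, four cases | One iteration from (2) |
| Free boundary conditions | Separate stationarity and inward-minimality arguments | Blow-ups minimize $J$, by (2) |

Several ideas are borrowed. The reformulation by pairs and the conclusions of Lemma 3 go back to [BV] and [AC]. Lemma 4 is a variant of [CaS, Lemma 11.17]. A touching ball is also used in [MTV] to show that $a_i>0$. The equalizing deformation is modelled on Almgren's volume-fixing variations. The Lipschitz iteration adapts ideas of [DS] and [DHN]. All these steps are proved below.

### Results that we quote

Besides textbook facts on Sobolev spaces and linear elliptic equations, we use four general results on the Bernoulli problem. None concerns eigenvalues, and no result of [MTV] is used.

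The *rescalings* of $z$ at $x_0$ are $z_r(x)=z(x_0+rx)/r$. Their limits along sequences $r_k\to0$ are *blow-ups*. A *two-phase point* belongs to both $\partial\{z>0\}$ and $\partial\{z<0\}$. A positive or negative *one-phase point* belongs only to the first or only to the second.

Following [DSV], a *comparison function* is a continuous $Q$ whose phases $\{\pm Q>0\}$ have smooth boundaries, and which is $C^2$ in each phase and $C^1$ up to its boundary. We say that $z$ satisfies the *viscosity conditions* if the following holds for both $z$ and $-z$. Whenever a comparison function $Q$ touches from below at $x_0$, we have

- $|\nabla Q^+(x_0)|\le1$ at a positive one-phase point;
- $|\nabla Q^-(x_0)|\ge1$ at a negative one-phase point;
- $|\nabla Q^-(x_0)|\ge\max\{1,|\nabla Q^+(x_0)|\}$ at a two-phase point.

**(A) Minimizers** [DSV, Lemmas 2.2 and 2.5]. A local minimizer of $J$ satisfies the viscosity conditions. Its blow-ups at two-phase points are linear functions of slope at least $1$.

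**(B) One-phase points** [DET, §§7–8]. Let $z\ge0$ satisfy $J(z,B)\le(1+Cr)J(\tilde z,B)$ for all balls $B$ in a bounded domain, where $r$ is the radius of $B$ and $\tilde z\in z+H^1_0(B)$. Then in that domain $\partial\{z>0\}$ is locally a $C^{1,\alpha}$ graph outside a relatively closed set. This set is empty if $d<d^*$, consists of isolated points if $d=d^*$, and has dimension at most $d-d^*$ if $d>d^*$.

**(C) Two-phase points** [DSV, Theorem 4.3]. Let $z$ be Lipschitz, satisfy the viscosity conditions, and solve $\Delta z=f$ in $\{z\ne0\}$ with $f$ continuous. Suppose that at each two-phase point some blow-up is linear with slope at least $1$. Then near each such point $\partial\{z>0\}$ and $\partial\{z<0\}$ are $C^{1,\alpha}$ graphs. This is the $\varepsilon$-regularity theorem applied to a sufficiently flat rescaling; [MTV] relies on the same result.

**(D) Contact points** [CLS, §§2–3]. Let $B$ be a ball centred at $x_0\in\partial D$, and let $g>0$ be smooth on $\overline B$. Let $z\ge0$ be continuous in $B$ and zero outside $D$, with $x_0\in\partial\{z>0\}$ and $\operatorname{div}(g^2\nabla z)=0$ in $\{z>0\}$. Suppose that for all $y\in B\cap\partial\{z>0\}$ and $\varphi\in C^1$ with $\varphi(y)=0$:

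- $g(y)|\nabla\varphi(y)|\ge1$ if $\varphi^+$ touches $z$ from above at $y$;
- $g(y)|\nabla\varphi(y)|\le1$ if $\varphi^+$ touches $z$ from below at $y$ and $y\in D$.

Then $\partial\{z>0\}$ is a $C^{1,\alpha}$ graph near $x_0$, for $\alpha<\min\{\beta,1/2\}$.

## 2. The two phases

Functions are extended by zero, and we use quasi-continuous representatives. For open or quasi-open $A$, the space $H^1_0(A)$ consists of the functions in $H^1(\mathbb R^d)$ that vanish quasi-everywhere outside $A$. Throughout, $\{i,j\}=\{1,2\}$ and
$$\lambda=\lambda_2(\Omega),\qquad m=\lambda+\Lambda|\Omega|,\qquad R(z)=\frac{\int|\nabla z|^2}{\int z^2}.$$

A *pair* $v=(v_1,v_2)$ consists of nonzero, nonnegative functions in $H^1_0(D)$ with $v_1v_2=0$. Set
$$F_i(v)=R(v_i)+\Lambda|\{v_1+v_2>0\}|.$$
If $O\subset D$ is open and contains $\{v_1+v_2>0\}$, the min-max principle gives $\lambda_2(O)\le\max_iR(v_i)$. By outer regularity of Lebesgue measure,
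$$\max\{F_1(v),F_2(v)\}\ge m\quad\text{for every pair }v.\tag{3}$$

*Equality in (3) forces $R(v_1)=R(v_2)$.* Indeed, if $R(v_1)<R(v_2)$, replace $v_1$ by $(v_1-t)^+$ with $t>0$ small. The larger quotient is unchanged. The volume drops by $|\{0<v_1\le t\}|$, which is positive because $\min(v_1,t)$ is not constant. This contradicts (3).

Take orthonormal first and second eigenfunctions of $\Omega$. If one of them changes sign, its positive and negative parts form a pair. Otherwise their absolute values form a pair, by orthogonality. After normalizing, we obtain a pair $u$ with $u_i\in H^1_0(\Omega)$, $\int u_i^2=1$ and $R(u_i)\le\lambda$. It realizes equality in (3). With $\Omega_i=\{u_i>0\}$, we therefore have
$$R(u_1)=R(u_2)=\lambda,\qquad \Omega=\Omega_1\cup\Omega_2\ \text{ a.e.}$$
Since $u_i\in H^1_0(\Omega_1\cup\Omega_2)\subset H^1_0(\Omega)$, all of (1) holds.

Let $z\in H^1_0(D)\setminus\{0\}$ vanish a.e. outside $\Omega_i$. Then $R(z)\ge\lambda$, since otherwise replacing $u_i$ by $|z|$ would give equality in (3) with different quotients. So $u_i$ minimizes $R$ among such $z$, and
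$$\int\nabla u_i\cdot\nabla z=\lambda\int u_iz\quad\text{for all such }z.\tag{4}$$

Take $z=\varphi\min(u_i/t,1)$ with $0\le\varphi\in C_c^\infty(\mathbb R^d)$, and let $t\downarrow0$. This gives $\Delta u_i+\lambda u_i\ge0$ in $\mathbb R^d$. By the local maximum principle [GT, Theorem 8.17], $u_i$ is bounded and
$$\sup_{B_{r/2}(x)}u_i^2\le Cr^{-d}\int_{B_r(x)}u_i^2\qquad(r\le1).\tag{5}$$
Taking $z=\eta^2u_i$, with $\eta$ bounded and Lipschitz, gives
$$\int|\nabla(\eta u_i)|^2=\lambda\int\eta^2u_i^2+\int u_i^2|\nabla\eta|^2.\tag{6}$$

Let $K_i$ be the support of $u_i$ as a distribution.

**Lemma 3 (nondegeneracy).** *There is $c>0$ such that $\int_{B_r(x)}u_i^2\ge cr^{d+2}$ for all $x\in K_i$ and all small $r$. Moreover, $|K_i\setminus\Omega_i|=0$.*

*Proof.* For any $x$, put
$$\mu(r)=r^{-d-2}\int_{B_r(x)}u_i^2,\qquad\theta(r)=r^{-d}|\Omega_i\cap B_r(x)|.$$
For small $r$, uniformly in $x$,
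$$\mu(r/2)\le C\theta(r/2)\mu(r),\qquad \theta(r/2)\le C\mu(r).\tag{7}$$
The first inequality follows from (5). For the second, replace $u_i$ by $\eta u_i$ in (3), where $0\le\eta\le1$, $\eta=0$ on $B_{r/2}(x)$, $\eta=1$ outside $B_r(x)$, and $|\nabla\eta|\le2/r$. By (6), the quotient rises by at most $Cr^d\mu(r)$. The volume drops by at least $|\Omega_i\cap B_{r/2}(x)|$.

If $\mu(r)<c:=1/(2C^2)$, iterating (7) gives $\mu(2^{-k}r)\to0$ and $\theta(2^{-k}r)\to0$. So $\mu(r)\ge c$ at density points of $\Omega_i$. These are dense in $K_i$, and the first claim follows by continuity in $x$.

At a.e. $x\notin\Omega_i$ we have $\theta(r)\to0$. The first inequality in (7) then gives $\mu(2^{-k}r)\to0$, so $x\notin K_i$. ∎

We record two standard facts.

*Strong convergence.* If rescalings $(u_i)_{r_k}$ converge in $L^2_{\rm loc}$ to a continuous $U$ that is harmonic in $\{U>0\}$, then they converge strongly in $H^1_{\rm loc}$. Indeed, for $\eta\in C_c^\infty$, rescaling (6) gives
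$$\int|\nabla(\eta\,(u_i)_{r_k})|^2\to\int U^2|\nabla\eta|^2=\int|\nabla(\eta U)|^2.\tag{8}$$
For the equality, test $\Delta U=0$ with $\eta^2(U-t)^+$ and let $t\downarrow0$.

*Barrier.* Suppose $u_i=0$ a.e. outside a bounded $C^{1,\beta}$ open set $G$. Then $u_i\le b$, where $b\in H^1_0(G)$ solves $-\Delta b=\lambda\|u_i\|_\infty$. By [GT, Theorem 8.34], $b\in C^1(\overline G)$. If $0\in\partial G$ and the inner normal there is $e_d$, it follows that
$$u_i(x)\le Cx_d^++o(|x|).\tag{9}$$

**Lemma 4 (a half-plane blow-up).** *In the situation of (9), suppose $0\in K_i$. Then there are $\sigma>0$ and $r_k\to0$ such that $(u_i)_{r_k}\to\sigma x_d^+$ a.e. and strongly in $H^1_{\rm loc}$.*

*Proof.* By (9) and (6), the rescalings are bounded in $H^1_{\rm loc}$. So the set of blow-ups is nonempty and compact in $L^2_{\rm loc}$, and it is invariant under $U\mapsto U_s$. Each blow-up $U$ is subharmonic, satisfies $0\le U\le Cx_d^+$, and is nonzero by Lemma 3.

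Let $\psi=x_d\exp(-|x|^2/2)$, so that $\Delta\psi=(|x|^2-d-2)\psi$. Choose a blow-up $U$ that maximizes $\int U\psi$. Then
$$0=\frac{d}{ds}\Big|_{s=1}\int U_s\psi=\int U\,(|x|^2-d-2)\psi=\int\psi\,d(\Delta U).$$
The measure $\Delta U\ge0$ is supported in $\{x_d\ge0\}$, so it vanishes in $\{x_d>0\}$. Odd reflection and Liouville's theorem give $U=\sigma x_d^+$ with $\sigma>0$. The convergence is strong by (8), and holds a.e. along a subsequence. ∎

## 3. The multipliers

For $\xi\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ and small $t$, put $v^t=v\circ(\mathrm{id}+t\xi)^{-1}$ and $M_t=I+tD\xi$. Changing variables,
$$\int|\nabla v_i^t|^2=\int|M_t^{-T}\nabla v_i|^2\det M_t,\quad \int(v_i^t)^2=\int v_i^2\det M_t,\quad|\{v_i^t>0\}|=\int_{\{v_i>0\}}\det M_t.\tag{10}$$
The derivative of $F_i(u^t)$ at $t=0$ is therefore the linear form
$$L_i(\xi)=\int\Big[(|\nabla u_i|^2-\lambda u_i^2)\operatorname{div}\xi-2\nabla u_i\cdot D\xi\,\nabla u_i\Big]+\Lambda\int_\Omega\operatorname{div}\xi.\tag{11}$$

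Call $\xi$ *admissible* if $\mathrm{id}+t\xi$ maps $D$ into $D$ for small $t>0$. Fields in $X=C_c^\infty(D;\mathbb R^d)$ are admissible, and adding one of them preserves admissibility. Since $F_1(u)=F_2(u)=m$, (3) gives
$$\max\{L_1(\xi),L_2(\xi)\}\ge0\quad\text{for admissible }\xi.\tag{12}$$

**Lemma 5.**

*(a) Let $x_0\in K_i\cap\partial D$, and let $\sigma$ be given by Lemma 4 at $x_0$ with $G=D$. Then $x_0\notin K_j$, and there are admissible $\xi_k$ with $L_i(\xi_k)\to\sigma^2-\Lambda$ and $L_j(\xi_k)\to-\Lambda$.*

*(b) If $L_i=0$ on $X$, then $\Omega_j$ is a.e. equal to a union of components of $D$.*

*Proof.* Both parts use one computation. In the setting of Lemma 4, fix $0\le\varphi\in C_c^\infty(\mathbb R^d)$ with $\int_{\{x_d=0\}}\varphi=1$, and set
$$\xi_k(x)=r_k^{1-d}\varphi(x/r_k)\,e_d.$$
By strong convergence, the first integral in (11) tends to $-\sigma^2\int_{\{x_d>0\}}\partial_d\varphi=\sigma^2$. Thus
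$$L_i(\xi_k)=\sigma^2+\Lambda\int_{\Omega/r_k}\partial_d\varphi+o(1).\tag{13}$$
Also, a.e. point of $\{x_d>0\}$ lies in $\Omega_i/r_k$ for all large $k$.

(a) Take $x_0=0$. By the last observation and (9) for $u_j$, the rescalings $(u_j)_{r_k}$ are locally bounded and tend to $0$ a.e. Lemma 3 gives $0\notin K_j$.

For large $k$ the field $\xi_k$ is admissible, since near $0$ the set $D$ is the region above a graph. As $\Omega\subset D$, the sets $\Omega/r_k$ converge locally in measure to $\{x_d>0\}$. So the volume term in (13) tends to $-\Lambda$. For large $k$, it is the only term in $L_j(\xi_k)$.

(b) By Lemma 3, $|K_i\cap\Omega_j|=0$. Let $O$ be a component of $D\setminus K_i$ with $|O\cap\Omega_j|>0$. For $\xi$ supported in $O$, the equation $L_i(\xi)=0$ reads $\int_{\Omega_j}\operatorname{div}\xi=0$. So the indicator of $\Omega_j$ is constant in $O$, and $O\subset\Omega_j$ a.e.

It remains to show that $O$ is a component of $D$. If it is not, then $\partial O\cap D$ is a nonempty subset of $K_i$. Choose $y\in O$ with $\rho:=\operatorname{dist}(y,K_i)<\operatorname{dist}(y,\partial D)$. The ball $B=B_\rho(y)\subset O$ touches $K_i$ at a point of $D$, which we take as the origin.

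Apply Lemma 4 with $G=D\setminus\overline B$. Since $B\subset\Omega$ a.e., the sets $\Omega/r_k$ now fill the lower half-space as well. So the volume term in (13) tends to $\Lambda\int_{\mathbb R^d}\partial_d\varphi=0$, and $L_i(\xi_k)\to\sigma^2>0$. But $\xi_k\in X$ for large $k$, a contradiction. ∎

Suppose that both $\Omega_i$ are a.e. unions of components of $D$. By (4), $u_i$ is then smooth and positive on those components, so we may take $\Omega_i$ to be exactly their union. Its boundary is a relatively open part of $\partial D$, and Theorem 1 holds. **From now on we exclude this case.**

**Proposition 6.** *There are $a_1,a_2>0$ with $a_1+a_2=1$, and $\zeta\in X$, such that*
$$L_1(\zeta)=a_2,\qquad L_2(\zeta)=-a_1.$$
*At every point of $K_i\cap\partial D$, the slope in Lemma 4 satisfies $a_i\sigma^2\ge\Lambda$.*

*Proof.* By Lemma 5(b), some $\zeta\in X$ has $(L_1(\zeta),L_2(\zeta))\ne(0,0)$. Applying (12) to $\pm\zeta$ gives $L_1(\zeta)L_2(\zeta)\le0$. Scale $\zeta$ so that $L_1(\zeta)-L_2(\zeta)=1$. Then $a_2:=L_1(\zeta)$ and $a_1:=-L_2(\zeta)$ are nonnegative and sum to $1$.

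For admissible $\xi$, put $s=L_2(\xi)-L_1(\xi)$. Then
$$L_1(\xi+s\zeta)=L_2(\xi+s\zeta)=a_1L_1(\xi)+a_2L_2(\xi),$$
and this number is nonnegative by (12). The fields of Lemma 5(a) now give $a_i\sigma^2\ge\Lambda$.

Suppose $a_j=0$. Then $L_i\ge0$ on $X$, so $L_i=0$ on $X$. By Lemma 5(b), $K_j$ meets $\partial D$. Hence $a_j\sigma^2\ge\Lambda$ for some $\sigma$, a contradiction. ∎

## 4. Proof of Theorem 2

Put $E=J(w,B)$. It tends to $0$ with $r$, uniformly in the centre of $B$. We may assume that $J(z,B)\le E$ and, by truncation, that $|z|\le\|w\|_\infty$. For small $r$, the functions
$$v_1=\sqrt{\Lambda/a_1}\;z^+,\qquad v_2=\sqrt{\Lambda/a_2}\;z^-$$
form a pair that agrees with $u$ outside $B$. We deform it along the field $\zeta$ of Proposition 6. The support of $\zeta$ is allowed to meet $B$.

In $B$, both $u_i$ and $v_i$ have Dirichlet integral, squared $L^2$ norm and positivity set of size $O(E)$. So each quantity in (10), together with its first two $t$-derivatives, changes by $O(E)$ when $u$ is replaced by $v$. Hence $F_i(v)=m+O(E)$ and
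$$F_i(v^t)=F_i(v)+tL_i(\zeta)+O(E|t|+t^2)$$
for $t$ in a fixed interval around $0$, with constants independent of $B$ and $z$.

Choose $t=F_2(v)-F_1(v)=O(E)$. Then for **both** $i=1$ and $i=2$,
$$F_i(v^t)=a_1F_1(v)+a_2F_2(v)+O(E^2).$$
Since $v^t$ is a pair, (3) yields
$$a_1F_1(v)+a_2F_2(v)\ge m-CE^2.\tag{14}$$

It remains to remove the denominators. Poincaré's inequality in $W^{1,1}_0(B)$ and the bound $|\nabla z|\le|\nabla z|^2+\mathbf 1_{\{z\ne0\}}$ give
$$\Big|\int v_i^2-1\Big|\le C\int_B|z-w|\le Cr\int_B\big(|\nabla z|+|\nabla w|\big)\le CrE.$$
So the left side of (14) equals $\Lambda J(z,D)+O(rE)$. Since $m=\Lambda J(w,D)$, this proves (2). ∎

## 5. Lipschitz continuity and blow-ups

**Lemma 7.** *The function $w$ is locally Lipschitz in $D$. For balls $B$ of small radius $r$ in a fixed compact subset of $D$,*
$$J(w,B)\le(1+Cr)J(z,B)\quad\text{for all }z\in w+H^1_0(B).\tag{15}$$

*Proof.* Fix a small $r_1$. Consider balls $B_r=B_r(x)$ with $r\le r_1$ and $B_{r_1}(x)\subset D$. Constants may depend on $r_1$ but not on $x$. Let $E(r)=J(w,B_r)$, and let $h$ be the harmonic replacement of $w$ in $B_r$. By (2),
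$$\int_{B_r}|\nabla(w-h)|^2\le|\{w=0\}\cap B_r|+C\big(r+E(r)\big)E(r).\tag{16}$$
Since $|\nabla h|^2$ is subharmonic and $r+E(r)$ is uniformly small,
$$E(r/8)\le|B_r|+2\cdot8^{-d}E(r)+2\int_{B_r}|\nabla(w-h)|^2\le\tfrac1{16}E(r)+Cr^2.$$
Iterating gives $E(r)\le Cr$, and (15) follows from (2).

Write $\|f\|_r$ for the root mean square of $f$ on $B_r$. Let $q_r$ be the mean of $\nabla w$ on $B_r$, and put
$$A(r)=\|\nabla w\|_r,\qquad S(r)=\|\nabla w-q_r\|_r,\qquad\delta(r)=\|\nabla(w-h)\|_r.$$
Let $\vartheta=|\{w=0\}\cap B_r|/|B_r|$. Since $\nabla w=0$ a.e. on $\{w=0\}$, Cauchy–Schwarz gives $|q_r|^2\le(1-\vartheta)A^2$. Equivalently, $\vartheta A^2\le S^2$. So (16) gives
$$\delta\le S/A+C\sqrt r\,A\qquad\text{whenever }A\ge1.$$

We have $\|\nabla h-q\|_r\le\|\nabla w-q\|_r$ for every constant vector $q$. Interior estimates for $h$ therefore give a constant $\tau=\tau(d)\in(0,1)$ such that
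$$A(\tau r)\le A(r)+\tau^{-d/2}\delta(r),\qquad S(\tau r)\le\tfrac12S(r)+\tau^{-d/2}\delta(r).$$

Put $N=A+S$. If $A(r)\ge4\tau^{-d/2}$, these inequalities give $N(\tau r)\le(1+C\sqrt r)N(r)$. Otherwise $N(\tau r)\le2A(\tau r)\le8\tau^{-d}$. Since $\prod_k(1+C\tau^{k/2})$ converges, $N(\tau^kr_1)$ is bounded uniformly in $k$ and $x$. Lebesgue's differentiation theorem now bounds $|\nabla w|$. ∎

By Lemma 7 and the barrier for $G=D$, the function $w$ has a continuous representative on $\mathbb R^d$, which we use from now on. Thus $\Omega_1=\{w>0\}$ and $\Omega_2=\{w<0\}$ are open, and $K_i=\overline{\Omega_i}$. By (4), $\Delta w=-\lambda w$ in $\{w\neq0\}$.

**Lemma 8.** *Every blow-up $W$ of $w$ at a point $x_0\in D\cap(\partial\Omega_1\cup\partial\Omega_2)$ is a local minimizer of $J$. The origin is a point of the same type for $W$ as $x_0$ is for $w$. Consequently $w$ satisfies the viscosity conditions in $D$.*

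*Proof.* Blow-ups exist by Lemma 7. Let $w_k=w_{r_k}\to W$ locally uniformly. Then $W$ is harmonic in $\{W\ne0\}$, so the convergence is strong in $H^1_{\rm loc}$ by (8).

Let $Z\in W+H^1_0(B_\rho)$ and $\rho'>\rho$. Take $\eta\in C_c^\infty(B_{\rho'})$ equal to $1$ on $B_\rho$. In the rescaled form of (15), compare $w_k$ with $Z+(1-\eta)(w_k-W)$ on $B_{\rho'}$. Strong convergence and Fatou's lemma give
$$J(W,B_{\rho'})\le J(Z,B_{\rho'})+|B_{\rho'}\setminus B_\rho|.$$
Letting $\rho'\downarrow\rho$ proves minimality.

If $x_0\in K_1$, Lemma 3 gives $0\in\partial\{W>0\}$. Otherwise $W^+\equiv0$. The same holds for the negative phase, so the type is preserved.

If a comparison function touches $w$ at $x_0$, its blow-up is a piecewise linear comparison function with the same slopes that touches $W$ at $0$. The required inequalities follow from (A). ∎

## 6. Proof of Theorem 1

We have proved (1) and that the $\Omega_i$ are open. There are three kinds of boundary point.

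**Two-phase points.** By Lemma 5(a), $\partial\Omega_1\cap\partial\Omega_2$ is a compact subset of $D$. Let $W$ be a blow-up of $w$ at one of its points. By Lemma 8 and (A), a blow-up of $W$ at $0$ is linear with slope at least $1$. By a diagonal argument, this linear function is also a blow-up of $w$. So (C) applies with $f=-\lambda w$, and both boundaries are $C^{1,\alpha}$ graphs near every two-phase point.

**Contact points.** Let $x_0\in\partial\Omega_1\cap\partial D$; the case of $\Omega_2$ is symmetric. By Lemma 5(a), $w\ge0$ in a small ball $B$ centred at $x_0$. Shrink $B$ so that
$$g(x)=\cos\big(\sqrt\lambda\,(x-x_0)\cdot e_1\big)$$
is positive on $\overline B$, and put $z=w/g$. In $\{z>0\}$,
$$\operatorname{div}(g^2\nabla z)=g\Delta w-w\Delta g=0.$$

Suppose that $\varphi^+$ touches $z$ at $y\in B\cap\partial\Omega_1$ as in (D), and put $p=g(y)\nabla\varphi(y)$. Then $(p\cdot x)^+$ touches every blow-up of $w$ at $y$ from the same side. If $y\in D$, Lemma 8 and (A) give $|p|\ge1$ for touching from above and $|p|\le1$ for touching from below. If $y\in\partial D$, Proposition 6 provides a half-plane blow-up of slope $\sigma\sqrt{a_1/\Lambda}\ge1$, so touching from above forces $|p|\ge1$. By (D), $\partial\Omega_1$ is a $C^{1,\alpha}$ graph near $x_0$.

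**One-phase points in $D$.** Near such a point $w$ has one sign. By (15), statement (B) applies there to $|w|$.

The two-phase and contact sets are compact, so a single exponent $\alpha>0$ serves in all three cases. Let $\mathrm{Reg}_i$ be the set of points near which $\partial\Omega_i$ is a $C^{1,\alpha}$ graph. It is relatively open and contains all two-phase and contact points. Its complement $\mathrm{Sing}_i$ is a compact set of one-phase points in $D$. By (B), it is empty if $d<d^*$ and has dimension at most $d-d^*$ if $d>d^*$. If $d=d^*$, it is compact and discrete, hence finite. ∎

## References

Statement numbers for [MTV] and [DSV] follow the arXiv versions.

- **[AC]** H. W. Alt, L. A. Caffarelli, *Existence and regularity for a minimum problem with free boundary*, J. Reine Angew. Math. 325 (1981).
- **[BL]** T. Briançon, J. Lamboley, *Regularity of the optimal shape for the first eigenvalue of the Laplacian with volume and inclusion constraints*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009).
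- **[BMPV]** D. Bucur, D. Mazzoleni, A. Pratelli, B. Velichkov, *Lipschitz regularity of the eigenfunctions on optimal domains*, Arch. Ration. Mech. Anal. 216 (2015).
- **[BV]** D. Bucur, B. Velichkov, *Multiphase shape optimization problems*, SIAM J. Control Optim. 52 (2014).
- **[CaS]** L. A. Caffarelli, S. Salsa, *A Geometric Approach to Free Boundary Problems*, AMS, 2005.
- **[CLS]** H. Chang-Lara, O. Savin, *Boundary regularity for the free boundary in the one-phase problem*, Contemp. Math. 723 (2019); arXiv:1709.03371.
- **[DET]** G. David, M. Engelstein, T. Toro, *Free boundary regularity for almost-minimizers*, Adv. Math. 350 (2019); arXiv:1702.06580.
- **[DHN]** G. De Philippis, J. Hirsch, M. Nahon, *Optimal regularity for vectorial, higher order and non-minimizing Bernoulli problems*, arXiv:2609.12180.
- **[DS]** D. De Silva, O. Savin, *Almost minimizers of the one-phase free boundary problem*, Comm. Partial Differential Equations 45 (2020).
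- **[DSV]** G. De Philippis, L. Spolaor, B. Velichkov, *Regularity of the free boundary for the two-phase Bernoulli problem*, Invent. Math. 225 (2021); arXiv:1911.02165.
- **[GT]** D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
- **[KL]** D. Kriventsov, F. Lin, *Regularity for shape optimizers: the degenerate case*, Comm. Pure Appl. Math. 72 (2019).
- **[MTV]** D. Mazzoleni, B. Trey, B. Velichkov, *Regularity of the optimal sets for the second Dirichlet eigenvalue*, Ann. Inst. H. Poincaré Anal. Non Linéaire 39 (2022), 529–573; arXiv:2010.00441.
- **[O]** OpenAI, *The critical dimension for one-phase Bernoulli minimizers*, preprint, 2026, github.com/openai/math.
- **[RTV]** E. Russ, B. Trey, B. Velichkov, *Existence and regularity of optimal shapes for elliptic operators with drift*, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1810.07943.
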